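\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\epsilon}

\title{Sparse Spanners with Tiny Diameter:\\ The Leading Constant and the Role of the Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $\eps$ and $d$, the worst-case size of a $(1+\eps)$-spanner with hop-diameter $k$ for $n$ points in $\mathbb R^d$ is $\Theta(n\alpha_k(n))$, where $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$, $\alpha_4(n)=\log^*n$, and so on. Le, Milenkovi\'c and Solomon proved the lower bound for constant $k$ (SoCG'22) and then for all $k$ (SoCG'23). These bounds determine neither the leading constant nor the dependence on the stretch.

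We determine both, up to an additive $O(n)$, for all $k\ge3$. For every $t\ge1$, a $t$-spanner with hop-diameter $k$ for the uniform line metric has at least
\[
n\,(\alpha_k(n)-\alpha_k(t)-7)
\]
edges. For $2\le t\le n$ this is optimal apart from the constant $7$. We also prove that every $n$-point metric of doubling dimension $d$ has a $(1+\eps)$-spanner with hop-diameter $k$ and at most $n\alpha_k(n)+\eps^{-O(d)}n$ edges, whereas the previous bound was $\eps^{-O(d)}\cdot n\alpha_k(n)$. Hence, for fixed $\eps$ and $d$, the worst-case size in Euclidean and doubling spaces is $n\alpha_k(n)\pm O(n)$. For $k=2$, the optimal size on the uniform line is $\Theta(n\log n/\log t)$.
\end{abstract}

\section{Introduction}

Let $(X,\delta)$ be a metric space with $n$ points, and let $H$ be a graph on $X$ in which an edge $uv$ has length $\delta(u,v)$. We call $H$ a \emph{$t$-spanner with hop-diameter $k$} if any two points $x,y$ are joined by a path that has at most $k$ edges and total length at most $t\,\delta(x,y)$. The number $t$ is the \emph{stretch}. The book \cite{NS07} describes the many uses of such graphs. We ask how few edges they can have.

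The simplest instance is the \emph{uniform line metric} $U(n)$, which consists of $n$ consecutive integers. We write $T_k(n,t)$ for the least number of edges in a $t$-spanner with hop-diameter $k$ for $U(n)$. The bounds below involve the inverse Ackermann functions $\alpha_k$, defined in Section~\ref{sec:ack}.

\subsection{Known upper bounds}

\paragraph{Tree metrics.}
Following work of Yao \cite{Yao82} and of Alon and Schieber \cite{AS87}, it was shown that every tree metric has a $1$-spanner with hop-diameter $k$ and $O(n\alpha_k(n))$ edges \cite{BTS94,Sol13}.

\paragraph{Euclidean and doubling metrics.}
Arya et al.\ \cite{ADMSS95} showed that the distances of a point set in $\mathbb R^d$ are approximated within a factor of $1+\eps$ by a collection of $\eps^{-O(d)}$ trees. Treating each tree separately gives a $(1+\eps)$-spanner with hop-diameter $k$ and $\eps^{-O(d)}\cdot n\alpha_k(n)$ edges \cite{Sol13}. The same bound holds in doubling dimension $d$ \cite{KLMS22}. In this approach the number of trees always multiplies the main term.

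\subsection{Known lower bounds}

Alon and Schieber \cite{AS87} proved that $T_k(n,1)=\Omega(n\alpha_k(n))$. Chan and Gupta \cite{CG06} treated stretch greater than $1$ on a highly non-uniform subset of the line. As explained in \cite{LMS22}, their result gives $\Omega(n\alpha_{2k+6}(n))$ edges.

Our starting point is the theorem of Le, Milenkovi\'c and Solomon \cite{LMS22} that
\[
T_k(n,t)=\Omega\bigl(2^{-6\lfloor k/2\rfloor}\,n\alpha_k(n)\bigr)\qquad\text{for }1\le t\le 3/2 .
\]
They note that their argument extends to larger $t$ at the cost of a factor $\Theta(t)$. The same authors later removed the factor $2^{-6\lfloor k/2\rfloor}$ by constructing concave versions of the functions $\alpha_k$ \cite{LMS23}. The resulting bound of $\Omega(n\alpha_k(n))$, for fixed stretch and every $k$, is the strongest we know of. It also applies to random point sets in $[0,1]^d$, which we do not consider here.

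\subsection{Our contribution}

Our main lower bound has leading constant $1$, and the stretch enters it only through an additive term.

\begin{theorem}\label{thm:main}
For all integers $n\ge2$ and $k\ge3$ and every real $t\ge1$,
\[
T_k(n,t)\ \ge\ n\,(\alpha_k(n)-\alpha_k(t)-7).
\]
With $9$ in place of $7$, the bound also holds for spanners that use Steiner points from an arbitrary metric space containing $U(n)$.
\end{theorem}

Together with the trivial bound $n-1$, this gives $\Omega(n\alpha_k(n))$ for fixed $t$, uniformly in $k$. For growing $t$ it improves the order of magnitude. For example, a bound of the form $\Omega(n\alpha_k(n)/t)$ is trivial at $t=\alpha_k(n)$, while for fixed $k$ Theorem~\ref{thm:main} still gives $(1-o(1))\,n\alpha_k(n)$.

The leading constant cannot be increased by choosing another point set, a higher dimension, or a smaller fixed $\eps>0$.

\begin{theorem}\label{thm:doubling}
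Let $k\ge3$, $d\ge1$ and $0<\eps\le1/2$. Every $n$-point metric of doubling dimension at most $d$ has a $(1+\eps)$-spanner with hop-diameter $k$ and at most
\[
n\,\alpha_k(n)+\eps^{-O(d)}\,n
\]
edges. The constant in the exponent is absolute.
\end{theorem}

This covers $\mathbb R^d$, whose doubling dimension is $O(d)$. An additive term of this form is needed in doubling metrics even without a hop bound \cite{LLS25}. The theorem fails for $k=2$; see Remark~\ref{rem:two}.

The dependence on $t$ in Theorem~\ref{thm:main} is optimal as well.

\begin{theorem}\label{thm:line}
Let $2\le t\le n$. The following hold with absolute implied constants.
\begin{enumerate}
\item For every $k\ge3$, we have $T_k(n,t)=n(\alpha_k(n)-\alpha_k(t))\pm O(n)$.
\item We have $T_2(n,t)=\Theta(n\log_t n)$. For $t\ge4$, more precisely,
\[
T_2(n,t)=\Bigl(1\pm O\Bigl(\frac{\log\log t}{\log t}\Bigr)\Bigr)\,n\log_t n\pm O(n).
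\]
\end{enumerate}
\end{theorem}

On general point sets, no amount of stretch saves more than $O(n)$ edges.

\begin{corollary}\label{cor:worst}
Let $n\ge2$, $k\ge3$, $d\ge1$ and $0<\eps\le1/2$, and let $t\ge1+\eps$ be arbitrary. The maximum, over $n$-point sets in $\mathbb R^d$, of the least size of a $t$-spanner with hop-diameter $k$ lies between $n\alpha_k(n)-7n$ and $n\alpha_k(n)+\eps^{-O(d)}n$.
\end{corollary}

Theorem~\ref{thm:main} holds for $t=1$ too, but we do not claim that its leading constant is optimal there.

\subsection{Proof overview}

\paragraph{The lower bound.}
We keep one idea from \cite{AS87,LMS22}: if the first and last edges of a $k$-hop path are short, deleting them leaves a problem with $k-2$ hops. Instead of recursing on subintervals, we split the possible edge lengths into about $\alpha_k(n)-\alpha_k(t)$ disjoint ranges. We then show that each range contains almost $n$ edges.

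Counting the vertices incident to edges of a range would give at best $n/2$ edges. We therefore count the connected components formed by these edges. If the range has at most $(1-1/q)n$ edges, there are at least $n/q$ components. A spanner path between nearby points in different components must leave the first component, and enter the last, by a short edge. This yields paths with $k-2$ hops between neighborhoods of components.

These neighborhoods may be scattered along the line, but each vertex belongs to only a few of them. Our induction uses only this bounded overlap. A single parameter controls overlap, density and stretch, and each inductive step changes it polynomially. The growth of the Ackermann functions absorbs such changes, so no loss accumulates with $k$.

\paragraph{The upper bound.}
As in the classical constructions \cite{Yao82,AS87}, there are about $\alpha_k(n)$ rounds. Each round attaches the points to a small set of hubs and joins nearby hubs by paths with $k-2$ hops. We show that in a doubling metric \emph{one} hub per point suffices in each round. The parameters $\eps$ and $d$ then affect only the number of edges between hubs, which we make decrease geometrically from round to round.

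\section{Preliminaries}

Logarithms are binary unless a base is shown, and $f^{(j)}$ is the $j$-fold iterate of $f$. Powers of two include $1$. We assume $n\ge2$ and identify $U(n)$ with $V=\{0,\dots,n-1\}$. The length of an edge $uv$ on $V$ is $|u-v|$.

For distinct $x,y\in V$, let $\Delta(x,y)$ be the least power of two $R$ with $\lfloor x/R\rfloor=\lfloor y/R\rfloor$. Then $|x-y|<\Delta(x,y)$. We prove our lower bounds for the following relaxation of spanners.

\begin{definition}[Local graphs]
A graph on $V$ is \emph{$(k,t)$-local} if any two distinct vertices $x,y$ are joined by a path with at most $k$ edges, each of length at most $t\Delta(x,y)$.
\end{definition}

Every $t$-spanner with hop-diameter $k$ for $U(n)$ is $(k,t)$-local. For a graph $(V,E)$, let $E(a,b]$ be the set of its edges with length in $(a,b]$.

\begin{lemma}[Close pairs]\label{lem:pairs}
Let $X\subseteq V$ with $|X|\ge n/q$, and let $R$ be a power of two with $4q\le R\le n$. At least $nR/(8q^2)$ unordered pairs of distinct points $x,y\in X$ satisfy $\Delta(x,y)\le R$.
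\end{lemma}
\begin{proof}
The value of $\lfloor x/R\rfloor$ divides $V$ into $p=\lceil n/R\rceil\le2n/R$ classes, and $|X|/p\ge R/(2q)\ge2$. By convexity, the number of pairs of $X$ inside a class is at least
$\frac{|X|}{2}\bigl(\frac{|X|}{p}-1\bigr)\ge\frac{n}{2q}\cdot\frac{R}{4q}$.
\end{proof}

\begin{lemma}[Components]\label{lem:comp}
Suppose that $|E(a,b]|\le(1-1/q)n$. Let $C(x)$ be the component of $x$ in the graph $(V,E(a,b])$, and let $X$ contain one vertex of each component. Call an edge \emph{short} if its length is at most $a$. Then:
\begin{enumerate}
\item $|X|\ge n/q$.
\item If a path between distinct $x,y\in X$ uses only edges of length at most $b$, it contains a short edge. Its first short edge starts in $C(x)$, and its last short edge ends in $C(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A graph with $n$ vertices and $m$ edges has at least $n-m$ components. Every edge of the path that is not short lies in $E(a,b]$, so it stays within one component.
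\end{proof}

\subsection{Ackermann functions}\label{sec:ack}

For integers $s\ge0$, let $g_0(s)=2s$ and $g_1(s)=s^2$. For $k\ge2$, let
\[
g_k(0)=\begin{cases}1&k\text{ even},\\2&k\text{ odd},\end{cases}
\qquad\qquad g_k(s+1)=g_{k-2}(g_k(s)).
\]
Thus $g_2(s)=2^s$ and $g_3(s)=2^{2^s}$. For real $x\ge1$, let
\[
\alpha_k(x)=\min\{s\ge0: g_k(s)\ge x\}.
\]
In the notation of \cite{NS07,LMS22} we have $g_{2j}=A(j,\cdot)$ and $g_{2j+1}=B(j,\cdot)$, so these are the usual functions $\alpha_k$.

\begin{lemma}\label{lem:ack}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] Each $g_k(s)$ is a power of two, and $g_k(s+1)\ge2g_k(s)$. In particular $g_k(s)\ge2^s$.
\item[(b)] For integers $x\ge1$ and $j\ge0$, we have $g_{k-2}^{(j)}(x)\le g_k(\alpha_k(x)+j)$.
\item[(c)] We have $\alpha_k(2x)\le\alpha_k(x)+1$. Rounding $x$ up to a power of two does not change $\alpha_k(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
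Part (a) is clear for $k=2,3$. It follows for $k\ge4$ by induction, since $g_{k-2}(x)\ge2^x\ge2x$ for integers $x\ge1$. For (b), apply the increasing function $g_{k-2}^{(j)}$ to $x\le g_k(\alpha_k(x))$. Part (c) follows from (a).
\end{proof}

\subsection{Doubling metrics}

Balls $B(x,r)$ are closed, and the distance to the empty set is infinite. A metric has \emph{doubling dimension} at most $d$ if every ball can be covered by $2^d$ balls of half its radius. Each of its subspaces then has doubling dimension at most $2d$.

An \emph{$r$-net} of a set $Y$ is a maximal subset with pairwise distances at least $r$. Every point of $Y$ is at distance less than $r$ from the net. We use the standard \emph{packing bound}: for $r\le R$, a subset of a ball of radius $R$ with pairwise distances at least $r$ has at most $(4R/r)^d$ points.

The upper bounds use one earlier result, which combines the tree spanners of \cite{Sol13} with tree covers.

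\begin{theorem}[{\cite[Theorem 1.2]{KLMS22}}]\label{thm:known}
Let $k\ge2$ and $0<\eps\le1/2$. Every $m$-point metric of doubling dimension at most $d$, where $d\ge1$, has a $(1+\eps)$-spanner with hop-diameter $k$ and at most $\eps^{-O(d)}m(\alpha_k(m)+1)$ edges. The implied constant does not depend on $k$.
\end{theorem}

\section{Warm-up: two and three hops}

\subsection{Hop-diameter 2}

\begin{theorem}\label{thm:2}
Let $t\ge1$ and $q\ge2$ be powers of two. Every $(2,t)$-local graph has at least
$(1-1/q)\,n\,\lfloor \log n/\log(32q^2t)\rfloor$ edges.
\end{theorem}
\begin{proof}
Let $a$ be a power of two, and put $R=32q^2a$ and $b=tR$. We claim that $|E(a,b]|>(1-1/q)n$ whenever $b\le n$. Summing over $a=(32q^2t)^i$, for $i=0,1,\dots$, then proves the theorem.

Suppose that the claim fails, and take $X$ from Lemma~\ref{lem:comp}. By Lemma~\ref{lem:pairs}, at least $4an$ pairs $x,y\in X$ have $\Delta(x,y)\le R$. Each is joined by a path with at most two edges, each of length at most $b$. The short edges of this path form a subpath from some $u\in C(x)$ to some $v\in C(y)$, and $1\le|u-v|\le2a$. There are at most $2an$ such pairs $\{u,v\}$, and each determines $\{x,y\}$. This is a contradiction.
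\end{proof}

\subsection{Hop-diameter 3}

\begin{theorem}\label{thm:3}
For $t\ge1$, every $(3,t)$-local graph has at least $n(\alpha_3(n)-\alpha_3(t)-6)$ edges.
\end{theorem}

By Lemma~\ref{lem:ack}(c), we may assume that $t$ is a power of two. We first treat one range of lengths.

\begin{lemma}\label{lem:3}
Let $a\ge1$ and $q\ge2$ be powers of two, and suppose that $b=64q^2ta^2\le n$. In a $(3,t)$-local graph, $|E(a,b]|>(1-1/q)n$.
\end{lemma}
\begin{proof}
Otherwise, take $X$ from Lemma~\ref{lem:comp} and put $R=64q^2a^2$. By Lemma~\ref{lem:pairs}, at least $8a^2n$ pairs $x,y\in X$ have $\Delta(x,y)\le R$. Each is joined by a path with at most three edges, each of length at most $b$.

If the short edges of the path are consecutive, they join some $u\in C(x)$ to some $v\in C(y)$ with $1\le|u-v|\le3a$. This accounts for at most $3an$ pairs $\{x,y\}$.

Otherwise the path consists of a short edge, an edge of $E(a,b]$, and another short edge. There are at most $n$ choices for the middle edge and at most $2a$ for each of the other two. In total there are at most $3an+4a^2n<8a^2n$ pairs, a contradiction.
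\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:3}]
Let $\ell=\alpha_3(n)-\alpha_3(t)-5$; we may assume $\ell\ge1$. Put $q_i=2^{i+1}$, $a_0=1$ and $a_{i+1}=64q_i^2ta_i^2$. The numbers $y_i=2^{2i+10}ta_i$ satisfy $y_{i+1}=y_i^2$, and $y_0=2^{10}t\le g_3(\alpha_3(t)+4)$. Hence
\[
a_\ell\le y_\ell\le g_3(\alpha_3(t)+4+\ell)=g_3(\alpha_3(n)-1)<n .
\]
By Lemma~\ref{lem:3}, the disjoint sets $E(a_i,a_{i+1}]$ with $0\le i<\ell$ contain at least $\sum_{i<\ell}(1-2^{-i-1})n\ge(\ell-1)n$ edges.
\end{proof}

\section{Lower bound for every hop-diameter}

\begin{theorem}\label{thm:k}
For $k\ge3$ and $t\ge1$, every $(k,t)$-local graph has at least $n(\alpha_k(n)-\alpha_k(t)-7)$ edges.
\end{theorem}

We may again assume that $t$ is a power of two. The proof has three steps. Lemma~\ref{lem:system} shows that a certain system of paths forces $n$ edges into a bounded range of lengths. Lemma~\ref{lem:growth} estimates that range. Finally, we obtain such systems from Lemma~\ref{lem:comp}.

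\begin{definition}[Path systems]\label{def:system}
Fix $t$ and a graph $(V,E)$. A \emph{$(j,a,b)$-system} consists of a set $X\subseteq V$ and sets $P(x)\subseteq V$, for $x\in X$, with the following properties.
\begin{enumerate}
\item $|X|\ge n/a$.
\item Each vertex lies in $P(x)$ for at most $a$ points $x\in X$.
\item For distinct $x,y\in X$ with $t\Delta(x,y)\le b$, some vertex of $P(x)$ is joined to some vertex of $P(y)$ by a path with at most $j$ edges, each of length at most $t\Delta(x,y)$. The path may have no edges.
\end{enumerate}
\end{definition}

We define functions $F_j$ on the powers of two $a\ge16$. Let $F_1(a)=a^7$. For $j\ge2$, let $F_j(a)=b_{4a^2}$, where
\begin{equation}\label{eq:b}
b_0=a,\qquad
b_{i+1}=\begin{cases}a^7b_i&\text{if }j=2,\\ F_{j-2}(b_i^3)&\text{if }j\ge3.\end{cases}
\end{equation}
By induction, all these numbers are powers of two, the sequence $(b_i)$ increases, and $F_j(a)\ge2a$.

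\begin{lemma}\label{lem:system}
Let $j\ge1$, and let $a\ge\max\{16,t\}$ be a power of two with $F_j(a)\le n$. If a graph $(V,E)$ has a $(j,a,F_j(a))$-system, then $|E(a,F_j(a)]|\ge n$.
\end{lemma}
\begin{proof}
We use induction on $j$. By the second property of a system, a given pair of endpoints $u,v$, possibly equal, serves at most $a^2$ pairs $\{x,y\}$ in the third property.

\smallskip\noindent\emph{The case $j=1$.}
By Lemma~\ref{lem:pairs}, at least $a^4n/8$ pairs in $X$ satisfy $\Delta(x,y)\le a^6$, and hence $t\Delta(x,y)\le a^7$. The endpoints $u,v$ of the path for such a pair satisfy $|u-v|\le a$ or $uv\in E(a,a^7]$. If $|E(a,a^7]|<n$, there are at most $(a+2)n$ choices of $\{u,v\}$. They serve at most $a^2(a+2)n<a^4n/8$ pairs, a contradiction.

\smallskip\noindent\emph{Setup for $j\ge2$.}
Take the sequence \eqref{eq:b}. It suffices to show that $|E(b_i,b_{i+1}]|\ge n/(4a^2)$ for each $0\le i<4a^2$. Suppose that this fails for some $i$.

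The edges of $E(b_i,b_{i+1}]$ then have fewer than $n/(2a^2)$ endpoints. Let $X'$ consist of the points $x\in X$ for which $P(x)$ contains none of them. Each endpoint excludes at most $a$ points, so $|X'|\ge n/(2a)$.

Consider distinct $x,y\in X'$ with $t\Delta(x,y)\le b_{i+1}$, and their path from $P(x)$ to $P(y)$. All its edges have length at most $b_{i+1}$. By the choice of $X'$,
\begin{equation}\label{eq:ends}
\text{the first and last edges of this path, if any, have length at most }b_i .
\end{equation}

\smallskip\noindent\emph{The case $j=2$.}
Apply Lemma~\ref{lem:pairs} to $X'$ with $q=2a$ and $R=a^6b_i$. It gives at least $a^4b_in/32\ge8a^2b_in$ pairs with $t\Delta(x,y)\le b_{i+1}$. By \eqref{eq:ends}, the endpoints of each corresponding path are at distance at most $2b_i$. Such endpoints serve at most $a^2(2b_i+1)n\le3a^2b_in$ pairs, a contradiction.

\smallskip\noindent\emph{The case $j\ge3$.}
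For $x\in X'$, let $P'(x)$ be the set of points of $V$ within distance $b_i$ of $P(x)$ on the line. Each vertex lies in at most $a(2b_i+1)\le b_i^3$ of these sets, and $|X'|\ge n/b_i^3$.

If a path in \eqref{eq:ends} has at least two edges, delete the first and the last. What remains joins $P'(x)$ to $P'(y)$ with at most $j-2$ edges. If the path has fewer than two edges, then $P'(x)$ and $P'(y)$ intersect. We have therefore built a $(j-2,b_i^3,b_{i+1})$-system.

Since $b_{i+1}=F_{j-2}(b_i^3)\le n$, the induction hypothesis gives $|E(b_i^3,b_{i+1}]|\ge n$. This contradicts the choice of $i$.
\end{proof}

Write $\Phi_j(a)=F_j(a^3)$. The next estimate has the same exponent on both sides, so it can be iterated without loss.

\begin{lemma}\label{lem:growth}
For $j\ge2$, $m\ge0$ and every power of two $a\ge16$,
\[
\bigl(\Phi_j^{(m)}(a)\bigr)^9\le g_j^{(m)}(a^9).
\]
\end{lemma}
\begin{proof}
We use induction on $j$. Since $g_j$ is increasing, it suffices for each $j$ to treat $m=1$.

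For $j=2$ we have $\Phi_2(a)=a^{3+84a^6}$. Thus $\log(\Phi_2(a)^9)\le765a^6\log a\le a^9$, where we used $a^3/\log a\ge1024$.

For $j=3$ the recurrence \eqref{eq:b} reads $b_{i+1}=b_i^{21}$, so $\Phi_3(a)^9=a^{27\cdot21^{4a^6}}$. Thus $\log\log(\Phi_3(a)^9)\le18a^6+\log(27\log a)\le a^9$.

For $j\ge4$ we have $\Phi_j(a)=\Phi_{j-2}^{(4a^6)}(a^3)$. Lemma~\ref{lem:ack}(a) gives $\alpha_j(a^{27})\le27a$. By the induction hypothesis and Lemma~\ref{lem:ack}(b),
\[
\Phi_j(a)^9\le g_{j-2}^{(4a^6)}(a^{27})\le g_j(27a+4a^6)\le g_j(a^9).\qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:k}]
By Theorem~\ref{thm:3}, we may assume $k\ge4$. Let $a_0=\max\{16,t\}$ and $a_{i+1}=\Phi_{k-2}(a_i)$. We claim that
\begin{equation}\label{eq:range}
|E(a_i,a_{i+1}]|>(1-1/a_i)\,n\qquad\text{whenever }a_{i+1}\le n .
\end{equation}

Suppose not, and apply Lemma~\ref{lem:comp} with $a=q=a_i$ and $b=a_{i+1}$. For $x\in X$, let $P(x)$ be the set of points of $V$ within distance $a_i$ of $C(x)$ on the line. The components are disjoint, so each vertex lies in at most $2a_i+1\le a_i^3$ of these sets.

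Let $x,y\in X$ be distinct with $t\Delta(x,y)\le a_{i+1}$, and take the path given by $(k,t)$-locality. By Lemma~\ref{lem:comp} it has a short edge. If it has exactly one, then $P(x)$ and $P(y)$ intersect. Otherwise, the part after the first short edge and before the last one joins $P(x)$ to $P(y)$ with at most $k-2$ edges. So we have a $(k-2,a_i^3,a_{i+1})$-system. Lemma~\ref{lem:system} gives $|E(a_i^3,a_{i+1}]|\ge n$, and this contradiction proves \eqref{eq:range}.

It remains to count the ranges. As $k\ge4$, we have $g_k(s+1)\ge2^{g_k(s)}$ for all $s$. Hence $g_k(\alpha_k(t)+3)\ge a_0$, and $g_k(\alpha_k(t)+5)\ge2^{2^{a_0}}\ge a_0^9$. Let $\ell=\alpha_k(n)-\alpha_k(t)-6$; we may assume $\ell\ge1$. By Lemmas~\ref{lem:growth} and~\ref{lem:ack}(b),
\[
a_\ell\le g_{k-2}^{(\ell)}(a_0^9)\le g_k(\alpha_k(t)+5+\ell)=g_k(\alpha_k(n)-1)<n .
\]
Since $a_i\ge16\cdot2^i$, summing \eqref{eq:range} over $0\le i<\ell$ gives at least $(\ell-1)n$ edges.
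\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is a special case of Theorem~\ref{thm:k}. For a spanner with Steiner points, map each vertex to a nearest point of $U(n)$, and discard loops and repeated edges. Every vertex of a $t$-spanner path from $x$ to $y$ is within $t|x-y|$ of $x$, so its image is within $2t|x-y|$ of $x$. The image graph is therefore $(k,4t)$-local. Now apply Theorem~\ref{thm:k} and $\alpha_k(4t)\le\alpha_k(t)+2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:worst}]
As in \cite{CG06}, we place a well-separated hierarchy on the line. Let $L=3t$, and put the point with binary expansion $x=\sum_i x_i2^i\in V$ at position $\sum_i x_iL^i$. If the highest bit in which $x$ and $y$ differ is bit $j$, their positions are at distance strictly between $L^j/2$ and $3L^j/2$. A $t$-spanner path between them thus has length less than $L^{j+1}/2$. It cannot visit a point that differs from $x$ in a bit above $j$. Viewed as a graph on $V$, the spanner is therefore $(k,1)$-local. Apply Theorem~\ref{thm:k} with $\alpha_k(1)=0$.
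\end{proof}

\section{Matching upper bounds}

We join hubs to one another using the following form of Theorem~\ref{thm:known}, which also covers $k=3$.

\begin{lemma}\label{lem:middle}
Let $X$ have doubling dimension at most $d$, and let $0<\eta\le1/2$. There is $\Lambda=\eta^{-O(d)}$ such that the following holds for all integers $k\ge3$ and $\lambda,\gamma\ge1$. Every $Q\subseteq X$ with $|Q|\le\lambda g_{k-2}(\gamma)/\gamma$ has a $(1+\eta)$-spanner with hop-diameter $k-2$ and at most $\Lambda\lambda\gamma|Q|$ edges.
\end{lemma}
\begin{proof}
If $k=3$, then $|Q|\le\lambda\gamma$ and we take the complete graph. If $k\ge4$, Lemma~\ref{lem:ack}(a) gives $|Q|\le g_{k-2}(\gamma+\lambda-1)$. Hence $\alpha_{k-2}(|Q|)+1\le\gamma+\lambda\le2\lambda\gamma$, and Theorem~\ref{thm:known} applies.
\end{proof}

\subsection{Doubling metrics}

We now prove Theorem~\ref{thm:doubling}, which also gives the upper bound in Corollary~\ref{cor:worst}. Fix an $n$-point metric $(X,\delta)$ of doubling dimension at most $d$.

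The first lemma gives each point a single hub through which it can reach all of a prescribed set $N$ with small detour. The dichotomy behind it is familiar from approximate Voronoi diagrams \cite{AMM09}. The proof uses the farthest-point ordering of Gonzalez \cite{Gon85}.

\begin{lemma}[One hub per point]\label{lem:hub}
Let $\emptyset\ne N\subseteq X$ and $0<\theta\le1/2$. There is a map $h:X\to X$ with $|h(X)|\le\theta^{-O(d)}|N|$ such that
\begin{equation}\label{eq:hub}
\min\{\delta(x,h(x)),\ \delta(h(x),w)\}\le\theta\,\delta(x,w)\qquad\text{for all }x\in X,\ w\in N .
\end{equation}
\end{lemma}
\begin{proof}
Order $N$ as $w_1,w_2,\dots$, where each $w_j$ with $j\ge2$ is a point of $N$ farthest from $\{w_1,\dots,w_{j-1}\}$. Let $\rho_j$ be its distance to that set. Let $Y_j$ be a $(\theta^2\rho_j/3)$-net of $B(w_j,5\rho_j/\theta^2)$. By the packing bound, $|Y_j|\le(60/\theta^4)^d$. We choose all hubs from $N\cup\bigcup_{j\ge2}Y_j$.

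Fix $x$, let $z$ be a nearest point of $N$, and put $r=\delta(x,z)$. If the choice $h(x)=z$ satisfies \eqref{eq:hub} for all $w$, we make it. Otherwise, some $w\in N$ has $\delta(x,w)<r/\theta$ and $\delta(z,w)>\theta\delta(x,w)\ge\theta r$. With $D=\delta(z,w)$, this gives
\[
\theta r<D\le2r/\theta .
\]

Take the shortest prefix of the ordering that has a point within $D/4$ of every point of $N$. Each $w_j$ in this prefix with $j\ge2$ has $\rho_j>D/4$. The prefix contains points within $D/4$ of $z$ and of $w$. These two points are distinct and at distance at most $3D/2$. The later of them, say $w_j$, therefore satisfies $D/4<\rho_j\le3D/2$. Moreover,
\[
\delta(x,w_j)\le r/\theta+D/4\le D/\theta^2+D/4\le5\rho_j/\theta^2 .
\]
So $Y_j$ has a point within $\theta^2\rho_j/3\le\theta^2D/2\le\theta r$ of $x$. Take this point as $h(x)$. Since $r=\delta(x,N)$, condition \eqref{eq:hub} holds for every point of $N$.
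\end{proof}

The second lemma selects a small subset of the hubs, and groups together the pairs of hubs that are far from this subset. The subset is a density net in the sense of Chan, Dinitz and Gupta \cite{CDG06}.

\begin{lemma}[Small groups]\label{lem:groups}
Let $S\subseteq X$, let $M\ge2$ be an integer, and let $0<\theta\le1/2$. There are a set $N\subseteq S$ and a family $\mathcal Q$ of subsets of $S$ with the following properties.
\begin{enumerate}
\item $|N|\le|S|/M$.
\item Each $Q\in\mathcal Q$ has $|Q|\le\theta^{-O(d)}M$, and $\sum_{Q\in\mathcal Q}|Q|\le\theta^{-O(d)}|S|$.
\item Any $u,v\in S$ with $\delta(\{u,v\},N)\ge\theta\delta(u,v)$ lie in a common member of $\mathcal Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|S|<M$, take $N=\emptyset$ and $\mathcal Q=\{S\}$. Otherwise, for $u\in S$ let $r(u)>0$ be the least radius with $|S\cap B(u,r(u))|\ge M$. Note that $r(v)\le r(u)+\delta(u,v)$.

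Scan $S$ in nondecreasing order of $r$. Add $u$ to $N$ if $S\cap B(u,r(u))$ is disjoint from the corresponding sets of the points already added. Then $|N|\le|S|/M$, and $\delta(u,N)\le2r(u)$ for every $u\in S$.

For each integer $j$, let
\[
Z_j=\{u\in S:\ 2^j\le r(u)<5\cdot2^j/\theta\},
\]
and let $Y_j$ be a $(2^j/\theta)$-net of $Z_j$. The family $\mathcal Q$ consists of the sets $Z_j\cap B(y,5\cdot2^j/\theta)$, over all $j$ and all $y\in Y_j$.

A $2^j$-net of such a set has at most $(20/\theta)^d$ points. Each of its points $c$ has $r(c)\ge2^j$, so fewer than $M$ points of $S$ are at distance less than $2^j$ from $c$. The set thus has at most $(20/\theta)^dM$ points. A point lies in at most $1+\log(5/\theta)$ of the sets $Z_j$. For each such $j$, it lies in at most $20^d$ of the sets just defined, by the packing bound. This proves the second property.

For the third, assume $r(u)\le r(v)$, and choose $j$ with $2^j\le r(u)<2^{j+1}$. Then
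\[
\delta(u,v)\le2r(u)/\theta<4\cdot2^j/\theta,
\qquad r(v)\le r(u)+\delta(u,v)<5\cdot2^j/\theta .
\]
So $u,v\in Z_j$. A point of $Y_j$ within $2^j/\theta$ of $u$ is within $5\cdot2^j/\theta$ of both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
We may assume $n\ge3$, so that $\alpha_k(n)\ge1$. For $i\ge0$, put
\[
\eta=\eps/10,\qquad \eta_i=(2-2^{-i})\eta,\qquad \theta_i=2^{-i}\eta/8,\qquad \gamma_i=g_k(i).
\]
Then $\eta_{i+1}=\eta_i+4\theta_i$ and $1/\theta_i\le(80/\eps)^{i+1}$. Choose an integer $K=\eps^{-O(d)}$, with $K\ge2$, such that each factor $\theta_i^{-O(d)}$ in Lemmas~\ref{lem:hub} and~\ref{lem:groups} is at most $K^{i+1}$, and such that $\Lambda\le K$ in Lemma~\ref{lem:middle}.

\smallskip\noindent\emph{Construction.}
Start with $N_0=X$. For $i=0,1,\dots$, as long as $N_i\ne\emptyset$, perform the following round.
\begin{enumerate}
\item Apply Lemma~\ref{lem:hub} to $N_i$ and $\theta_i$ to obtain $h_i$. Join every $x$ to $h_i(x)$, unless the two coincide.
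\item Apply Lemma~\ref{lem:groups} to $h_i(X)$, with $\theta_i$ and the integer $M_i=K^{i+6}\gamma_{i+1}/\gamma_i$. Call the resulting set $N_{i+1}$ and the family $\mathcal Q_i$.
\item On each $Q\in\mathcal Q_i$, add the $(1+\eta)$-spanner with hop-diameter $k-2$ from Lemma~\ref{lem:middle}.
\end{enumerate}
In the last step we use $\lambda=K^{2i+7}$ and $\gamma=\gamma_i$. This is allowed because $|Q|\le K^{i+1}M_i$ and $\gamma_{i+1}=g_{k-2}(\gamma_i)$.

\smallskip\noindent\emph{Size.}
We have $|N_{i+1}|\le K^{i+1}|N_i|/M_i=|N_i|\gamma_i/(K^5\gamma_{i+1})$. Since $\gamma_0\le2$,
\[
|N_i|\le\frac{2n}{K^{5i}\gamma_i}.
\]
The right side is less than $1$ for $i=\alpha_k(n)$. So there are at most $\alpha_k(n)$ rounds, and Step~1 adds at most $n\alpha_k(n)$ edges in total. In round $i$, Step~3 adds at most
\[
K\cdot K^{2i+7}\gamma_i\sum_{Q\in\mathcal Q_i}|Q|
\ \le\ K^{2i+8}\gamma_i\cdot K^{2i+2}|N_i|\ \le\ 2K^{10-i}n
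\]
edges. These terms sum to at most $4K^{10}n=\eps^{-O(d)}n$.

\smallskip\noindent\emph{Stretch and hops.}
Let $x\ne y$ and $D=\delta(x,y)$. The first set $N_0$ is $X$ and the last is empty, so some round $i$ satisfies
\[
\delta(\{x,y\},N_i)\le\eta_iD,\qquad \delta(\{x,y\},N_{i+1})>\eta_{i+1}D .
\]
By symmetry, assume that $\delta(y,w)\le\eta_iD$ for some $w\in N_i$. Put $u=h_i(x)$, $v=h_i(y)$ and $\beta=\eta_i+2\theta_i<2\eta$.

Both $x$ and $y$ are within $2D$ of $w$. By \eqref{eq:hub}, the hub $u$ is within $2\theta_iD$ of $x$ or of $w$, and the hub $v$ is within $2\theta_iD$ of $y$ or of $w$. Hence $u$ is within $\beta D$ of $x$ or of $y$, and $v$ is within $\beta D$ of $y$. In either case the triangle inequality gives
\[
\delta(x,u)+\delta(u,v)+\delta(v,y)\le(1+4\beta)D\le(1+8\eta)D\le2D .
\]
It also gives
\[
\delta(\{u,v\},N_{i+1})>(\eta_{i+1}-\beta)D=2\theta_iD\ge\theta_i\delta(u,v).
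\]
So $u$ and $v$ lie in a common member of $\mathcal Q_i$. They are joined by a path with at most $k-2$ edges and length at most $(1+\eta)\delta(u,v)$. Adding the edges from Step~1 yields a walk from $x$ to $y$ with at most $k$ edges and length at most $(1+\eta)(1+8\eta)D\le(1+\eps)D$.
\end{proof}

\begin{remark}\label{rem:two}
For $k=2$ the leading constant must depend on the dimension. Take all $n=b^m$ strings of length $m$ over an alphabet of size $b=2^d$. Let two distinct strings be at distance $2^{-p}$ if their longest common prefix has length $p$. Up to scaling, this is the ultrametric of doubling dimension $d$ used in \cite{LLS25}.

Let $A$ and $B$ be the sets of strings that extend two different one-letter extensions of the same prefix. A two-hop path of stretch less than $2$ from $x\in A$ to $y\in B$ stays in $A\cup B$. So $x$ has a neighbor in $B$, or $y$ has a neighbor in $A$. As this holds for all such pairs, at least $|A|$ edges join $A$ to $B$. Summing over all choices of $A$ and $B$ gives at least $\frac{2^d-1}{2d}\,n\log n$ edges.
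\end{remark}

\subsection{The uniform line metric}

For an integer $s\ge1$, write $h_s(x)=s\lfloor x/s\rfloor$. Loops are ignored in the constructions below.

\begin{proof}[Proof of Theorem~\ref{thm:line}, part 1]
The lower bound is Theorem~\ref{thm:main}. If $2\le t<12$, then $\alpha_k(t)\le4$, and the upper bound follows from Theorem~\ref{thm:doubling}.

Assume $t\ge12$, and let $\sigma$ be the largest integer with $g_k(\sigma)\le t/6$. By Lemma~\ref{lem:ack}(a), $\alpha_k(t)\le\sigma+4$. Put $\gamma_i=g_k(\sigma+i)$ and $s_i=2^i\gamma_i$, so that $s_i$ divides $s_{i+1}$. Let $\ell$ be least with $s_\ell\ge n$. Then
\[
\ell\le\alpha_k(n)-\sigma\le\alpha_k(n)-\alpha_k(t)+4 .
\]

For each $0\le i<\ell$, join every $x\in V$ to $h_{s_i}(x)$. For each integer $j\ge0$, consider the multiples of $s_i$ in $V\cap[js_{i+1},(j+2)s_{i+1})$. There are at most $4\gamma_{i+1}/\gamma_i$ of them. Connect them using Lemma~\ref{lem:middle} with $\eta=1/2$, $\lambda=4$ and $\gamma=\gamma_i$; here $\Lambda$ is an absolute constant.

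The set $V$ contains at most $2n/s_i$ multiples of $s_i$, and each lies in at most two of the intervals. Round $i$ therefore adds at most $n+16\Lambda n/2^i$ edges. The total is at most $\ell n+32\Lambda n$.

Let $x<y$ and $D=y-x$, and take the least $i\ge0$ with $D\le s_{i+1}$. Then $i<\ell$. Also $s_i\le tD/6$, because $s_0\le t/6$, and $s_i<D$ if $i\ge1$. Both $h_{s_i}(x)$ and $h_{s_i}(y)$ lie in the interval with $j=\lfloor x/s_{i+1}\rfloor$. The route through these two hubs has at most $k$ edges and length at most $2s_i+2(D+s_i)\le\frac23tD+2D\le tD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}, part 2]
Let $q\ge2$ be a power of two with $t\ge6q$, and put $b=\lfloor t/(3q)\rfloor\ge2$. For each $i=1,\dots,\lceil\log_b n\rceil$, let $s=qb^i$ and join every $x$ to $h_s(x)$. If $x\ge s$ and $x-h_s(x)<b^i$, also join $x$ to $h_s(x)-s$. Each value of $i$ contributes at most $(1+1/q)n$ edges.

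Given $x<y$, choose $i\ge1$ in this range with $b^{i-1}\le y-x\le b^i$. Both points are equal or adjacent to $h_s(x)$. The route through this hub has length at most $2s+(y-x)\le(2qb+1)(y-x)\le t(y-x)$. Together with Theorem~\ref{thm:2}, applied after rounding $t$ up to a power of two, this gives
\[
\Bigl(1-\frac1q\Bigr)n\Bigl\lfloor\frac{\log n}{\log(64q^2t)}\Bigr\rfloor
\ \le\ T_2(n,t)\ \le\
\Bigl(1+\frac1q\Bigr)n\Bigl\lceil\frac{\log n}{\log\lfloor t/(3q)\rfloor}\Bigr\rceil .
\]
The left inequality does not require $t\ge6q$.

For $t$ above an absolute constant, choosing $\log t\le q<2\log t$ gives the precise estimate in the theorem. For bounded $t\ge2$, Theorem~\ref{thm:known} gives $T_2(n,t)=O(n\log n)$, which covers the remaining cases of that estimate. Since $t\le n$, these bounds show that $T_2(n,t)=O(n\log_t n)$. Finally, the left inequality with $q=2$, combined with $T_2(n,t)\ge n-1$, gives $T_2(n,t)=\Omega(n\log_t n)$.
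\end{proof}

\end{document}
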